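# A short proof of the SYZ mirror theorems for $\mathbb F_3$ and $\mathbb F_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing determined SYZ mirrors of the non-Fano Hirzebruch surfaces $\mathbb F_3$ and $\mathbb F_4$ by deforming their complex structures. We give one short proof of both theorems. For a deformation with a circle symmetry, a holomorphic disc has Maslov index 2 exactly when it is transverse to the complexified orbits. Such discs are automatically regular and positive, and they correspond to rooted plane graphs. Jing's infinite series for $\mathbb F_4$ then follows because a connected graph with valences at most two is a path or a cycle. The same argument gives a superpotential for every $\mathbb F_k$, $k\ge2$.

## 1. Results

### Notation

The surface $\mathbb F_k$ is glued from two copies of $\mathbb C\times\mathbb P^1$, with coordinates $(z,v)$ and $(s,w)$, by $s=1/z$ and $w=z^kv$. Write $F_c$ for the fibre $z=c$. The toric divisors are $F_0$, $F_\infty$ and the sections $S_+=\{v=w=\infty\}$ and $S_-=\{v=w=0\}$, with $S_\pm^2=\pm k$.

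Fix a toric Kähler form $\omega$, and put $B=\omega(F_0)$ and $A=\omega(S_+)-2B$. Thus $A=\omega(S_-+F_0)$ for $k=3$, and $A=\omega(S_-+2F_0)$ for $k=4$.

A *product torus* is $L=\{|z|=r,\ |w|=\rho\}$. A class $\beta\in\pi_2(\mathbb F_k,L)$ is determined by its intersection numbers $n_0,n_\infty,n_+,n_-$ with the four toric divisors. Its Maslov index is
$$\mu(\beta)=2(n_0+n_\infty+n_++n_-).$$
Its *weight*, a monomial over the Novikov field $\Lambda$ with parameter $T$, is
$$x^{n_0}\,\bar x^{\,n_\infty}\,y^{n_+}\,\bar y^{\,n_-},\qquad\text{where}\quad \bar x=\frac{T^{A+2B}}{xy^k},\quad \bar y=\frac{T^B}{y}.$$
The *superpotential* $W$ is the signed sum of the weights of the index 2 holomorphic discs whose boundary passes through a point $p\in L$. Signs come from the translation-invariant spin structure, for which the four basic toric discs count $+1$ [C, CO].

"For small $t$" means: for each compact set of product tori, for all sufficiently small $t\neq0$. No energy cutoff is involved.

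### Previous work

Cho and Oh [CO] computed $W$ for Fano toric manifolds. The case of $\mathbb F_2$ is due to Auroux [A2] and Fukaya–Oh–Ohta–Ono [FOOO]. Auroux [A2] also treated one special deformation of $\mathbb F_3$. Tropical methods [CPS, BGL] give a Laurent polynomial for $\mathbb F_4$, corresponding to a different deformation from the one below.

The following are the two main theorems of Jing [J]. I know of no proof other than the original one.

**Theorem 1** ([J, Theorem 1.2]). *There is a deformation $J(t)$ of the complex structure of $\mathbb F_4$ such that, for small $t$, product tori bound no nonconstant discs of index $\le0$. The mirror is therefore a single chart $(\Lambda^*)^2$, and*
$$W=y+\frac{T^A}{y}+\frac{T^B}{y}\sum_{m\ge0}(2m+1)\Big(\frac{T^A}{y^2}\Big)^m+\Big(x+\frac{T^{A+2B}}{xy^4}\Big)\sum_{m\ge0}(m+1)\Big(\frac{T^A}{y^2}\Big)^m .$$

**Theorem 2** ([J, Theorem 1.1]). *Let $J(t)$ be any smooth deformation of the complex structure of $\mathbb F_3$ whose Kodaira–Spencer class $(\kappa_1,\kappa_2)$, in the coordinates of §2, satisfies the genericity condition $\kappa_1\kappa_2\ne0$. Put $z_0=\kappa_1/\kappa_2$.*

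**(a)** *In the limit $t\to0$ there is exactly one wall, $r=|z_0|$. That is, for small $t$, tori with $r\ne|z_0|$ bound no nonconstant discs of index $\le 0$, while every path of tori from $r<|z_0|$ to $r>|z_0|$ contains one that bounds a nonconstant disc of index $0$.*

**(b)** *The superpotentials for $r>|z_0|$ and for $r<|z_0|$ are, respectively,*
$$W_R=x+y+\frac{T^{A+2B}}{xy^3}+\frac{T^B}{y}+2\frac{T^{A+B}}{y^2}+\frac{T^Ax}{y},$$
$$W_L=x'+y'+\frac{T^{A+2B}}{x'y'^3}+\frac{T^B}{y'}+2\frac{T^{A+B}}{y'^2}+\frac{T^{2A+2B}}{x'y'^4}.$$

**(c)** *The mirror is $\{(\mathsf u,\mathsf v,\mathsf w)\in\Lambda^2\times\Lambda^*:\mathsf{uv}=1+T^A\mathsf w\}$, with charts $(x,y)=(\mathsf v^{-1},\mathsf w^{-1})$ and $(x',y')=(\mathsf u,\mathsf w^{-1})$.*

### What is new

We deduce both theorems from one bijection. For $a,b\ge1$, an *$(a,b)$-graph* is a finite connected plane graph, with multiple edges allowed, satisfying the following conditions.

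- Each edge joins a black vertex to a white one, and each bounded face is a digon.
- Some vertices are marked. Marked black vertices have valence $a$, marked white vertices have valence $b$, and unmarked vertices have valence $1$.
- One edge is the *root*. Traversed from black to white, it has the unbounded face on its left.

Graphs are taken up to orientation-preserving homeomorphisms of the plane.

**Theorem 3.** *Let $k=a+b$ with $a,b\geq 1$ and $|a-b|\le1$. Deform the gluing of $\mathbb F_k$ to $w=tz^a+z^kv$. For small $t$, every nonconstant disc on a product torus has index at least $2$, and*
$$W=y+\sum_G x^{n_0}\,\bar x^{\,n_\infty}\,y^{n_+}\,\bar y^{\,1-n_0-n_\infty-n_+}.$$
*The sum is over all $(a,b)$-graphs $G$. Here $n_0$, $n_\infty$, $n_+$ are the numbers of marked white vertices, marked black vertices and bounded faces of $G$.*

To my knowledge this formula is new for $k\ge5$.

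The proof in [J] uses obstruction bundles, a parametrized moduli space of spheres, modified Kähler forms, lists of candidate disc classes, and an analysis of four infinite families of classes. It also takes Auroux's formula for $\mathbb F_3$ as an input. We need none of these. One determinant (Lemma 4) gives the index bound, the ramification of the discs, their regularity and their signs, for all classes at once.

Several ideas are borrowed. From [J] come the projection to the quotient by the circle, the use of the preimage of an arc, the use of positivity of intersections in §5, and the recovery of the gluing from the two superpotentials. Vianna [V, §3] proves regularity of index 2 discs by wedging the derivative of the disc with infinitesimal symmetries. We use the same determinant also to classify the discs.

## 2. Standard facts and the deformations

We use two general facts, which underlie the definition of the SYZ mirror and are also used in [J].

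**(I) Invariance** [A1, §3.1]. Call a triple $(J,L,p)$ *good* if:

- $J$ tames $\omega$;
- all nonconstant discs on $L$ have $\mu\ge2$;
- all nonconstant spheres have $c_1\ge1$, and none with $c_1=1$ passes through $p$.

Then index 2 discs through $p$ cannot bubble. Their count in each class is therefore defined, and it is constant along paths of good triples.

**(II) Wall-crossing** [A1, §3.3; Y]. Each chamber of tori gives a chart $(\Lambda^*)^2$. Suppose two chambers are joined by a path of tori along which all discs have $\mu\ge0$, all nonconstant spheres have $c_1\geq1$, and all nonconstant index 0 discs represent positive multiples of one class, of weight $Q$. Then the charts are glued by a substitution
$$x'=xH_1(Q),\qquad y'=yH_2(Q),\qquad H_i\in1+Q\,\mathbb C[[Q]],$$
which identifies the two superpotentials. As in [A2, J], the mirror is the affine completion of the glued charts.

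**The deformations.** For $q(z)=q_1z+\dots+q_{k-1}z^{k-1}$, let $X_q$ be the surface with gluing
$$s=1/z,\qquad w=q(z)+z^kv .$$
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with compact support, equal to $1$ near $0$. The map
$$(z,w)\longmapsto\big(z,\ w+\chi(|z|)\,q(z)\big)$$
is a diffeomorphism $\mathbb F_k\to X_q$, since it is the identity in the coordinates $(z,v)$ near $F_0$ and in the coordinates $(s,w)$ near $F_\infty$.

We use it to identify $X_q$ with $\mathbb F_k$. This gives complex structures $J_q$ on $\mathbb F_k$ that depend smoothly on $q$, with $J_0$ standard. For small $q$ they tame $\omega$. The divisors $F_0,F_\infty,S_+$ remain holomorphic, so every disc has $n_0,n_\infty,n_+\ge0$.

The family $X_q$ is semiuniversal [M, Chapter II]. By Kuranishi's theorem [K], any smooth deformation of $J_0$ therefore has the form
$$J(t)=\psi_t^*J_{q(t)},\qquad \psi_0=\mathrm{id},\quad q(0)=0, \tag{1}$$
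for a smooth path $q(t)$ and a smooth isotopy $\psi_t$. Its Kodaira–Spencer class is $\kappa=\dot q(0)$. We need (1) only because Theorem 2 allows arbitrary families.

## 3. Proof of Theorem 3

Let $q=tz^a$ and $X=X_q$. The circle acts holomorphically on $X$ by
$$(z,v)\mapsto(\lambda z,\lambda^{-b}v),\qquad (s,w)\mapsto(\lambda^{-1}s,\lambda^aw).$$
Under our identification this is a subcircle of the torus acting on $\mathbb F_k$, so it preserves $L$. Let $\xi$ be its generating vector field. The meromorphic function
$$h=s^aw=t+z^bv \tag{2}$$
is invariant. On $X\setminus(F_0\cup F_\infty)\cong\mathbb C^*\times\mathbb P^1$ the functions $(z,h)$ are coordinates, and in them
$$\xi=iz\,\partial_z,\qquad L=\{|z|=r,\ h\in\Gamma\},\qquad \Gamma=\{|h-t\chi(r)|=\rho r^{-a}\}.$$

Assume $0<|t|<\rho r^{-a}$. Then $\Gamma$ cuts $\mathbb P^1$ into two closed discs: $\Delta$, whose interior contains the segment $[0,t]$, and $\Delta'$, which contains $\infty$. Note that $h=t\chi(|z|)\in[0,t]$ on $S_-$.

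Let $D$ be the closed unit disc. Call a holomorphic disc $u:(D,\partial D)\to(X,L)$ *transverse* if $\xi\circ u$ and $u'$ are linearly independent over $\mathbb C$ at every point of $D$.

**Lemma 4.** *Every nonconstant disc has $\mu\ge2$, with equality if and only if it is transverse. Transverse discs are regular and count $+1$.*

*Proof.* Consider the holomorphic map of bundle pairs
$$\Theta:(\mathbb C\oplus TD,\ \mathbb R\oplus T\partial D)\to(u^*TX,\ u^*TL),\qquad(c,\eta)\mapsto c\,\xi+du(\eta).$$
Its source has Maslov index 2. So $\det\Theta$ is a holomorphic section, real on the boundary, of a line bundle pair of index $\mu(u)-2$. If $\det\Theta\not\equiv0$, Schwarz reflection gives
$$\mu(u)=2+2\,\#\{\text{interior zeros of }\det\Theta\}+\#\{\text{boundary zeros of }\det\Theta\},$$
with multiplicities. This proves the first assertion in that case.

If $\det\Theta\equiv0$, then $h\circ u$ is a constant $c\in\Gamma$. So $u$ lies in the section $w=cz^a$, $v=(c-t)z^{-b}$. Since $c\notin[0,t]$, this section misses $S_-$ and meets $F_0\cup F_\infty$ only on $S_+$. The nonconstant function $z\circ u$ has constant modulus on $\partial D$, so it has a zero or a pole. Hence $n_-=0$, $n_0+n_\infty\ge1$ and $n_+\ge1$, which gives $\mu\ge4$.

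Now let $u$ be transverse, with $u(1)=p$. Then $\Theta$ is an isomorphism. It identifies the linearized operator with $\bar\partial$ on the source, which is surjective with kernel $\mathbb R\oplus\mathfrak{aut}(D)$. Modulo reparametrizations fixing $1$, the kernel is spanned by $\xi$ and $\partial_\theta u$. Their values at $1$ form a basis of $T_pL$. So $u$ is regular, and so is the point constraint.

The sign of $u$ depends only on this linear problem and on the homotopy class of the oriented invariant framing of $u^*TL$ over $\partial D$. Write that framing as $(\xi,\xi')$. The frame $(\xi,\partial_\theta u)$ given by $\Theta$ has the same first vector, so it is homotopic to $(\xi,\pm\xi')$. Thus the sign of $u$ depends at most on this $\pm$. In the undeformed surface, the two halves of a fibre are transverse discs realizing both cases. They are basic discs, so both count $+1$. ∎

The triple $(J_q,L,p)$ is good. Indeed, in the fibre coordinates $v'=z^b+t/v$ and $w'=w/(s^aw-t)$ the gluing reads $w'=z^{a-b}v'$. So $X$ is $\mathbb F_0$ or $\mathbb F_1$. In the second case, the only sphere with $c_1=1$ is one of the sections $v'=0$ and $v'=\infty$. These are the closures of $\{h=0\}$ and $\{h=t\}$ in the coordinates $(z,h)$, so they miss $L$.

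It remains to list the transverse discs with $u(1)=p$, up to reparametrization fixing $1$.

**Step 1: from discs to functions.** Put $f=h\circ u$, and let $Z_0$ and $Z_\infty$ be the sets of zeros and poles of $z\circ u$.

Away from these sets, $u$ is transverse exactly where $f$ is unramified. Along $F_0$, the field $\xi$ is tangent to $F_0$ and vanishes only at $v=0,\infty$. The same holds for $F_\infty$ and $w$. By (2), $u$ is therefore transverse if and only if $z\circ u$ has only simple zeros and poles and

> $(*)$ $f-t$ vanishes to order exactly $b$ on $Z_0$, $f$ vanishes to order exactly $a$ on $Z_\infty$, and $f$ is unramified at all other points of $D$.

Conversely, take a holomorphic map $f:(D,\partial D)\to(\mathbb P^1,\Gamma)$ with $f(1)=h(p)$, and sets $Z_0,Z_\infty$ satisfying $(*)$. Exactly one meromorphic function $z$ on $D$ has divisor $Z_0-Z_\infty$, modulus $r$ on $\partial D$, and value $z(p)$ at $1$. It is a constant times a quotient of Blaschke products. The formulas $v=(f-t)/z^b$ and $w=fz^a$ then give the unique transverse disc through $p$ with these data.

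**Step 2: cutting along $\Gamma$.** Since $f$ is unramified over $\Gamma$, the set $f^{-1}(\Gamma)$ is a disjoint union of circles, one of which is $\partial D$. Cut $D$ along them. Since $f$ is unramified over the disc $\Delta'$, each piece lying over $\Delta'$ is a copy of $\Delta'$. There are $n_+$ such pieces, one for each pole of $f$.

If one of these pieces contains $\partial D$, it is all of $D$. This gives exactly one disc, with $z$ constant and weight $y$.

Otherwise they are disjoint closed discs in the interior of $D$. Removing their interiors leaves a connected surface $\Sigma$. The map $f:\Sigma\to\Delta$ is a cover branched only over $0$ and $t$, and each inner boundary circle of $\Sigma$ has degree $1$.

**Step 3: from covers to graphs.** This is the classical correspondence between branched covers and bicoloured graphs [LZ, Chapters 1–2]. Let $G=f^{-1}([0,t])$, drawn in the interior of $D$. Colour $f^{-1}(0)$ black and $f^{-1}(t)$ white, and mark $Z_\infty\cup Z_0$. The valence of a vertex is the local degree of $f$, so $(*)$ gives the required valences.

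The cover is unbranched over the annulus $\Delta\setminus[0,t]$. Hence $\Sigma\setminus G$ consists of one annulus for each boundary circle. So $G$ is connected, and a boundary circle of degree $d$ corresponds to a face with $2d$ sides. In particular the bounded faces are $n_+$ digons. Fix an arc in $\Delta\setminus[0,t]$ from $h(p)$ to the left side of the segment. Its lift starting at $1\in\partial D$ selects the root.

Conversely, given an $(a,b)$-graph, map each edge onto $[0,t]$. Along each face with $2d$ sides, attach the connected $d$-fold cover of the annulus. Then cap each bounded face with a copy of $\Delta'$. The result is a topological disc with a branched map to $\mathbb P^1$. With the pulled-back complex structure it is biholomorphic to $D$, and the root determines the boundary point $1$. The two constructions are mutually inverse.

The disc corresponding to $G$ has the stated $n_0,n_\infty,n_+$, and $\mu=2$ forces $n_-=1-n_0-n_\infty-n_+$. By Lemma 4 it counts $+1$. This proves Theorem 3. ∎

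For example, when $a=b=1$ the graph is a single edge, with each end marked or not. We get $W=y+\bar y+x+\bar x+x\bar x/\bar y$, the known superpotential of $\mathbb F_2$.

From now on put
$$Q=\frac{x\bar x}{\bar y^2}=\frac{T^A}{y^{k-2}}.$$

## 4. Proof of Theorem 1

Take $a=b=2$ and $J(t)=J_{tz^2}$. This is the family chosen in [J]: the pullback under $z\mapsto z^2$ of the deformation of $\mathbb F_2$.

A $(2,2)$-graph has valences at most 2, so it is a path or a cycle. Its marked vertices are exactly those of valence 2.

- **A cycle** must be a digon. It has one possible root and weight $Qy$.
- **A path with $2m+1$ edges** has ends of different colours. It has no symmetry, so it has $2m+1$ inequivalent roots. It has $m$ marked vertices of each colour, so its weight is $Q^m\bar y$.
- **A path with $2m+2$ edges** has ends of the same colour. A half-turn pairs its edges, so it has $m+1$ inequivalent roots. Its two colourings have weights $Q^mx$ and $Q^m\bar x$.

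By Theorem 3 there are no nonconstant discs of index $\le0$, and
$$W=y+Qy+\bar y\sum_{m\ge0}(2m+1)Q^m+(x+\bar x)\sum_{m\ge0}(m+1)Q^m,\qquad Q=\frac{T^A}{y^2}.$$
This is Theorem 1. ∎

## 5. Proof of Theorem 2

Now $k=3$ and $Q=T^A/y$.

**The two symmetric deformations.** In a $(2,1)$-graph every white vertex is a leaf, marked or not. So the graph is either one edge with an unmarked black end, or two edges at a marked black vertex. In the second case the root distinguishes the two leaves. Theorem 3 for $q=q_2z^2$ gives
$$y+\bar y\Big(1+\frac x{\bar y}\Big)+\bar x\Big(1+\frac x{\bar y}\Big)^2=y+(1+2Q)\bar y+(1+Q)x+\bar x=W_R(x,y).$$
Exchanging the colours, for $q=q_1z$ it gives
$$y+(1+2Q)\bar y+x+(1+Q)\bar x=W_L(x,y).$$

**Discs of index at most zero.** For $q=q_1z+q_2z^2\neq0$, put $z_q=q_1/q_2\in\mathbb P^1$. Substitution in $w=q(z)+z^3v$ shows that $X_q$ contains the following three effective divisors.

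| chart $(z,v)$ | chart $(s,w)$ | limit |
|---|---|---|
| $q_1+q_2z+z^2v=0$ | $w=0$ | $S_-+2F_0$ |
| $v=0$ | $s^2w=q_1s+q_2$ | $S_-+2F_\infty$ |
| $(q_1-q_2z)v=q_2^2$ | $(q_1s-q_2)w=q_1^2$ | $S_-+F_{z_q}$ |

The limit is taken by scaling $q$ to $0$, and it is uniform in the direction of $q$. The third divisor $E$ is a section with $E^2=-3+2=-1$. Hence $X_q\cong\mathbb F_1$, and $E$ is its only nonconstant sphere with $c_1\le1$.

Let $J=\psi^*J_q$, with $q\ne0$ small and $\psi$ close to the identity. Then $J$ tames $\omega$. The first two divisors miss $L$ and are homologous to their limits in the complement of $L$. Positivity of intersections with them, and with the slightly displaced $F_0$ and $S_+$, shows that every $J$-holomorphic disc satisfies $n_0\geq 0$ and
$$\mu=2n_++(n_-+2n_0)+(n_-+2n_\infty)\ge0,$$
each of the three terms being nonnegative. So $\mu=0$ forces
$$(n_0,n_\infty,n_+,n_-)=m\,(1,1,0,-2),\qquad m\ge0. \tag{3}$$
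This class has weight $Q^m$.

Suppose in addition that $|z_q|$ is bounded away from $r$. Then $E$ also misses $L$. Its intersection number with a disc is $n_-+n_0$ if $|z_q|<r$, and $n_-+n_\infty$ if $|z_q|>r$. For the class (3), both equal $-m$. So $m=0$ and the disc is constant. Hence $(J,L,p)$ is good.

**The two chambers.** Write $J(t)$ as in (1). Then $z_{q(t)}\to z_0$ as $t\to0$, so the first assertion of (a) follows.

Let $r>|z_0|$. Move $\psi_t$ back to the identity with $q(t)$ fixed, and then shrink $q_1$ to $0$. Throughout, $|z_q|$ stays below $r$ and bounded away from it. This is a path of good triples ending at $q=q_2z^2$, so (I) gives $W=W_R$. For $r<|z_0|$, shrink $q_2$ instead, which gives $W=W_L$. This proves (b).

**The wall.** Take a path of tori from $r<|z_0|$ to $r>|z_0|$. Choose $p$ continuously on them with $z(p)/z_0$ negative real. For small $t$, these points miss the sphere $E$. If no torus on the path bounded a nonconstant disc of index 0, all the triples would be good. Then (I) would give $W_L(x,y)=W_R(x,y)$, which is false. This completes (a).

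**The gluing.** By (3) and (II),
$$W_L(xH_1,\,yH_2)=W_R(x,y).$$
Comparing coefficients of $x$ gives $H_1=1+Q$. Comparing coefficients of $x^{-1}$ then gives
$$H_2+Q=(1+Q)H_2^4 .$$
This has the solution $H_2=1$. It is the only power series solution with constant term 1, because $1$ is a simple root at $Q=0$. So the gluing is
$$x'=x\,(1+T^A/y),\qquad y'=y.$$

Put $\mathsf u=x'$, $\mathsf v=1/x$ and $\mathsf w=1/y$. The two charts become the open sets $\mathsf v\ne0$ and $\mathsf u\ne0$ of the smooth affine surface $\mathsf{uv}=1+T^A\mathsf w$. They cover all but one of its points, so this surface is their affine completion. The superpotentials $W_R$ and $W_L$ are the restrictions of
$$W=\mathsf u+\mathsf w^{-1}+T^B\mathsf w+2T^{A+B}\mathsf w^2+T^{A+2B}\mathsf v\mathsf w^3 .$$
This proves (c). ∎
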